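\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newenvironment{Proof}[1][Proof.]{\par\noindent\textbf{#1}}{\nobreak\leavevmode\hfill$\Box$\par\bigskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Fact}{Fact}

\newcommand\Disj{{\mathsf{Disj}}}
\newcommand\GapInt{{\mathsf{GapInt}}}
\newcommand\Vote{{\mathsf{Vote}}}
\newcommand\Enc{{\mathsf{Enc}}}
\newcommand\Dec{{\mathsf{Dec}}}
\newcommand\rk{{\mathsf{rk}_\pm}}
\newcommand\polylog{{\mathsf{poly}\log}}
\newcommand\E{{\mathbb E}}
\newcommand\F{{\mathbb F}}

\begin{document}
\title{On Maximally Hard Problems with Short Arthur Merlin Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klauck found a communication problem with AM-complexity $O(\log n)$, PP-complexity $\Omega(n^{1/3})$, and QMA-complexity $\Omega(n^{1/6})$. We show that the class AM$\,\cap\,$coAM contains partial functions for which these lower bounds are linear. First we prove an optimal separation of $O(\log n)$ versus $\Omega(n)$ between AM$\,\cap\,$coAM and QMA. The proof is nonconstructive, and also gives a total function with co-nondeterministic complexity $O(\log n)$ and QMA-complexity $\Omega(n)$. Then we construct an explicit problem with polylogarithmic AM- and coAM-complexity whose PP-complexity, and even its unbounded error complexity, is at least $(1/2-o(1))n$. With AM- and coAM-complexity $O(\log n)$ the construction gives $\Omega(n^{1-\epsilon})$ for every $\epsilon>0$.
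\end{abstract}

\section{Introduction}

Babai, Frankl, and Simon \cite{BFS} introduced communication versions of many complexity classes, among them AM and the unbounded error classes PP and UPP. Klauck \cite{Kla} proved that AM is contained neither in PP nor in the quantum proof class QMA. He applied the pattern matrix method \cite{She11} to a function of Vereshchagin \cite{Ver}, and obtained a partial function with AM-complexity $O(\log n)$, PP-complexity $\Omega(n^{1/3})$, and QMA-complexity $\Omega(n^{1/6})$. He also separated coNP from QMA by an $\Omega(n^{1/3})$ bound for Disjointness. All these measures are at most $n+O(1)$. How close to this can a problem in AM get?

Bouland et al.~\cite{BCHTV} separated AM$\,\cap\,$coAM from the larger class UPP, with a bound of about $n^{1/4}$. Their tool is that a gapped majority of $d$ copies of a function of approximate degree $d$ has threshold degree $\Omega(d)$. Applied to Sherstov's DNF formulas of nearly linear approximate degree \cite{She22}, it gives a problem in AM with PP-complexity $\Omega(n^{1/2-\epsilon})$. This route ends at $\sqrt n$, because the copies have at least $d^2$ variables. Bun and Thaler \cite{BT19} and Sherstov and Wu \cite{SW} reach $n^{1-\epsilon}$ for PP and UPP, respectively, but they use circuits whose depth grows with $1/\epsilon$, which do not come with AM-protocols. For proof systems, \cite{She22} separates coNP from MA by $O(\log n)$ versus $\Omega(n^{1/2-\epsilon})$. Here too $\sqrt n$ is a limit of the method, since boosting a protocol and guessing the proof squares its cost.

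Our first result (Theorem \ref{thm:qma}) is a partial function with AM- and coAM-complexity $O(\log n)$ and QMA-complexity $\Omega(n)$. The same proof gives a total function with co-nondeterministic complexity $O(\log n)$ and QMA-complexity $\Omega(n)$. Both are $2^n\times 2^n$ submatrices of set intersection problems over a universe of size $n^{12}$. If all such submatrices had cheap protocols, then the large matrix would have a cheap protocol that is correct almost everywhere. On the large matrix we can afford to square the cost.

Our main result (Theorem \ref{thm:upp}) is an explicit partial function $f$ with
\[AM(f),AM(\neg f)\leq\polylog n\qquad\mbox{and}\qquad PP(f)\geq UPP(f)\geq (1/2-o(1))n.\]
So AM$\,\cap\,$coAM contains a problem whose unbounded error complexity is within a factor $2+o(1)$ of the largest possible. Stopping the construction early gives $O(\log n)$ versus $\Omega(n^{1-\epsilon})$.

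The function is obtained by encoding one bit over and over. Each round raises the degree that a polynomial needs to see the bit. This plan goes back to Bun and Thaler \cite{BT17}, and Sherstov \cite{She22} carried it out for approximate degree with encodings that a DNF can decode. We need two further properties. Decoding must fail only with exponentially small probability, although Merlin may exploit every damaged symbol. And since a linear bound takes about $\log\log n$ rounds, a round may lose only a constant factor in the number of symbols, in the number of symbols Merlin points to, and in the damage tolerated. Section 4 gives such an encoding.

We do not obtain a linear PP-bound with AM-complexity exactly $O(\log n)$, and leave this open. Our functions in AM$\,\cap\,$coAM are partial, as are those in \cite{Kla,BCHTV}. The functions with linear QMA-complexity are not explicit.

\section{Definitions and Preliminaries}

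\subsection{Modes of Communication}

Alice and Bob hold $n$ bits each and compute a possibly partial Boolean function $f$. A family of functions is {\em explicit} if one can decide in polynomial time whether $f(x,y)$ is 0, 1, or undefined. Logarithms are binary. The definitions of AM, QMA, and PP agree with \cite{Kla}.

\begin{Def}
In an AM-protocol, Merlin sees both inputs and a public random string, and sends a proof to Alice. Alice and Bob then communicate deterministically. The probability that an accepted proof exists must be at least $2/3$ on 1-inputs and at most $1/3$ on 0-inputs.

In a QMA-protocol, Merlin sends a quantum state to Alice. Alice and Bob, who share no prior entanglement, then run a quantum protocol. The acceptance probability for the best proof must be at least $2/3$ on 1-inputs and at most $1/3$ on 0-inputs.

In both models the cost is the proof length plus the communication. The optimal costs are $AM(f)$ and $QMA(f)$.
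\end{Def}

\begin{Def}
Consider private coin protocols that communicate $c$ bits and are correct with probability at least $1/2+g$, where $g>0$. $UPP(f)$ is the minimum of $c$, and $PP(f)$ the minimum of $c+\log(1/g)$.
\end{Def}

Clearly $UPP(f)\leq PP(f)\leq n+O(1)$.

\subsection{Sign-rank}

A real matrix {\em sign-represents} $f$ if it is positive on the 1-inputs and negative on the 0-inputs. The least rank of such a matrix is $\rk(f)$. We use results of Paturi and Simon \cite{PS} and of Forster \cite{For}. They apply to partial functions, since these have total extensions of the same sign-rank.

\begin{Fact}\label{fact:forster}
$UPP(f)\geq\log\rk(f)-O(1)$. Furthermore, there are unit vectors $u_x,v_y$ such that $M(x,y)=\langle u_x,v_y\rangle$ sign-represents $f$ and $\E[M(x,y)^2]=1/\rk(f)$ for uniform $x,y$.
\end{Fact}

\subsection{Polynomials and Distributions}

We need the classical inequalities of Markov and Chebyshev.

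\begin{Fact}\label{fact:poly}
Let $g$ be a real univariate polynomial of degree at most $d$. If $|g|\leq1$ on an interval of length $l$, then $|g'|\leq 2d^2/l$ there. If $|g|\leq 1$ on $[0,1]$, then $|g(x)|\leq(4x)^d$ for all $x\geq1$.
\end{Fact}

All alphabets $\Sigma$ are groups of the form $\F_2^s$. A function $p:\Sigma^N\to\mathbb R$ has {\em degree below} $D$ if it is a sum of functions of fewer than $D$ symbols each. Equivalently, it is a combination of characters of weight less than $D$, where the weight is the number of symbols a character depends on. Two distributions {\em agree below degree} $D$ if they have the same marginal on every set of fewer than $D$ symbols.

Besides the usual Chernoff bounds we use the following form: a sum $X$ of independent indicator variables satisfies $\Pr[X\geq a]\leq2^{-a}$ for all $a\geq6\E X$.

\section{QMA-complexity of Submatrices of Disjointness}

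In this section we separate both coNP and AM$\,\cap\,$coAM from QMA. Let $K=n^{12}$ and $t=\lfloor n/10^4\rfloor$.

\begin{Def}
Alice holds a pair $x=(x^0,x^1)$ of subsets of $[K]$, and Bob a pair $y=(y^0,y^1)$. Let $Z^b=|x^b\cap y^b|$. We set $\Disj(x,y)=1$ if $Z^0=0$, and $\Disj(x,y)=0$ otherwise. We set $\GapInt(x,y)=b$ if $Z^b\geq12t$ and $Z^{1-b}\leq2t$, and leave it undefined in all other cases.

A {\em sample} of a function $g$ is a function $f(i,j)=g(x_i,y_j)$ with $i,j\in\{0,1\}^n$, where the $x_i$ and $y_j$ are fixed inputs to $g$.
\end{Def}

Every sample of $\Disj$ is total and has co-nondeterministic complexity $O(\log n)$. Every sample $f$ of $\GapInt$ has $AM(f),AM(\neg f)=O(\log n)$ by the protocol of Goldwasser and Sipser \cite{GS}: the public coins mark each element with probability $1/(6t)$, and Merlin proves the value $b$ by naming a marked element of $x^b\cap y^b$.

\begin{Thm}\label{thm:qma}
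There is a constant $\gamma>0$ such that for all large $n$, both $\Disj$ and $\GapInt$ have a sample $f$ with $QMA(f)>\gamma n$.
\end{Thm}

We first fix the format of protocols of cost at most $c$. By padding, the proof has $c$ qubits, the players send single qubits alternately for a fixed number $O(c)$ of rounds, and the last qubit is the output. A {\em strategy} is the sequence of operations of one player. Any strategy $\alpha$ of Alice can be run against any strategy $\beta$ of Bob. They accept a proof $\psi$ with probability $\langle\psi|M(\alpha,\beta)|\psi\rangle$, where $0\preceq M(\alpha,\beta)\preceq I$. Expanding the final state over the values of the communicated qubits, as in \cite{Kre}, gives the following.

\begin{Fact}\label{fact:kremer}
$M(\alpha,\beta)=\sum_\omega A_\omega(\alpha)\,b_\omega(\beta)$, where the sum has $2^{O(c)}$ terms, the $A_\omega$ are $2^c\times2^c$ matrices of norm at most 1, and the $b_\omega$ are complex numbers of modulus at most 1.
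\end{Fact}

Call $(\alpha,\beta)$ {\em wrong} on a 1-input if $\|M(\alpha,\beta)\|<0.6$, and wrong on a 0-input if $\|M(\alpha,\beta)\|>0.4$. Let $\mu$ be the distribution that puts each element into each of the four sets independently with probability $p=\sqrt{t/K}$.

The next lemma is a subsampling statement in the spirit of \cite{AIM}. Its proof uses a conditioning argument known from information theoretic de Finetti theorems, see \cite{BH}.

\begin{Lem}\label{lem:sample}
Let $\gamma$ be a small enough constant, $n$ large, $c=\lfloor\gamma n\rfloor$, and $g\in\{\Disj,\GapInt\}$. If every sample of $g$ has QMA-complexity at most $c$, then there are strategies $\alpha(x),\beta(y)$ that are wrong on $(x,y)$ with $\mu$-probability at most $2^{-n/5}$.
\end{Lem}

\begin{Proof}
Group the strategies by rounding the entries of the $A_\omega$, resp.~the $b_\omega$, to precision $2^{-O(c)}$, and pick one strategy from each group. For a suitable precision, replacing strategies by these representatives changes $\|M\|$ by at most $1/15$. A representative is named by $\ell=2^{O(c)}\leq2^{n/20}$ bits.

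Let $N=2^n$. Draw $x_1,\ldots,x_N,y_1,\ldots,y_N$ independently from the marginals of $\mu$. By assumption there are representatives $\alpha_i,\beta_j$, depending on the whole sample, such that $(\alpha_i,\beta_j)$ is never wrong on $(x_i,y_j)$. After shuffling the rows and the columns at random, the joint distribution is invariant under permutations of either.

Let $\xi=(x_1,\alpha_1)$, $\zeta_j=(y_j,\beta_j)$, and $J=\lfloor\sqrt N\rfloor$. The entropy of $\xi$ is at most $2K+\ell$. By the chain rule there is a $j\leq J$ such that $W=(\zeta_1,\ldots,\zeta_{j-1})$ satisfies
\[I(\xi:\zeta_j\mid W)\leq(2K+\ell)/J.\]
The pairs $(x_i,y_{j+i-1})$ for $i\leq N/2$ are independent of each other and of $y_1,\ldots,y_{j-1}$. Hence their mutual informations with $W$ sum to at most $J\ell$. They all have the same joint distribution with $W$, so
\[I(x_1y_j:W)\leq2J\ell/N\leq2\ell/J.\]

By Pinsker's inequality we can condition on a value of $W$ such that, with $\delta=O(\sqrt{(K+\ell)/J})$, the pair $(\xi,\zeta_j)$ is within statistical distance $\delta$ of the product of its marginals, and $(x_1,y_j)$ is within $\delta$ of $\mu$. Under the product of the marginals the strategies are wrong with probability at most $\delta$, and the inputs are within $2\delta$ of $\mu$.

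Now draw each $\alpha(x)$ from the distribution of $\alpha_1$ given $x_1=x$, and independently each $\beta(y)$ from that of $\beta_j$ given $y_j=y$ (arbitrarily if the condition has probability 0). The expected error under $\mu$ is at most $3\delta\leq2^{-n/5}$, and we fix a choice that attains this.
\end{Proof}

It remains to refute such strategies. We use the polynomial method, as do the QMA query bounds for approximate counting in \cite{AKKT,Nir}. What matters is that $0\preceq M\preceq I$ holds on all inputs, including those on which the strategies are wrong.

\begin{Proof}[Proof of Theorem \ref{thm:qma}.]
Suppose the theorem fails for $g$, and take the strategies of Lemma \ref{lem:sample}. Let $h=\lfloor t/4\rfloor$ and
\[P(x,y)=2^{-c}\,\mathrm{Tr}\,M(\alpha(x),\beta(y))^h\in[0,1].\]
Where the strategies are not wrong, $P\geq2^{-c}0.6^h$ on 1-inputs and $P\leq0.4^h$ on 0-inputs. By Fact \ref{fact:kremer}, $P$ is a sum of $2^{O(n^2)}$ products $a(x)b(y)$ with $|a|,|b|\leq1$.

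Let $\phi(u)=(u-p)/\sqrt{p(1-p)}$ and $\epsilon=p/(1-p)$. For $\rho_0,\rho_1\in[-\epsilon,1]$ the function
\[\prod_{b\in\{0,1\}}\prod_{i\in[K]}\left(1+\rho_b\,\phi(x^b_i)\phi(y^b_i)\right)\]
is a probability density with respect to $\mu$. Under it $Z^b$ is binomial with mean $(1+\rho_b/\epsilon)t$. Let $q(\rho_0,\rho_1)\in[0,1]$ be the expectation of $P$. This is a polynomial. Products of the $\phi(x^b_i)$ are orthonormal, so by Parseval and Cauchy--Schwarz the absolute values of its coefficients sum to at most $2^{O(n^2)}$.

For $\tau\in[0,24]$ take $\rho_0=(23-\tau)\epsilon$ and $\rho_1=(\tau-1)\epsilon$, and call the resulting expectation $r(\tau)$. The means of $Z^0,Z^1$ are $(24-\tau)t$ and $\tau t$. By the Chernoff bound, except with probability $2e^{-t/3}$, we get a 0-input of $g$ if $\tau\leq1$ and a 1-input if $\tau=24$. The density has second moment $(1+\rho_0^2)^K(1+\rho_1^2)^K\leq e^{1100t}$. By Cauchy--Schwarz the strategies are wrong with probability at most $e^{550t}2^{-n/10}\leq e^{-t}$. Since $3e^{-t/3}\leq0.4^h$, we obtain
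\begin{equation}\label{eq:gap}
0\leq r(\tau)\leq2\cdot0.4^h\mbox{ for }\tau\in[0,1],\qquad r(24)\geq2^{-c-1}0.6^h.
\end{equation}

Next we approximate $r$ by a polynomial of degree $o(n)$. Truncating $q$ at a suitable total degree $d=O(n^2)$ changes it by at most $2^{-n}$ on $[-1/2,1/2]^2$. The truncation is bounded by 2 on $[0,1/2]^2$. Repeated use of Markov's inequality shows that its coefficient of $\rho_0^i\rho_1^j$ has modulus at most $2(4d^2)^{i+j}$. On our line $|\rho_b|\leq23\epsilon=O(n^{-5.5})$, so $4d^2|\rho_b|\leq1/n$. The terms of degree above $D=\lceil n/\log n\rceil$ therefore contribute at most $\sum_{j>D}2(j+1)n^{-j}\leq2^{-n}$.

So on $[0,24]$ the function $r$ is within $2^{1-n}$ of a polynomial of degree at most $D$. Chebyshev's inequality and (\ref{eq:gap}) give
\[2^{-c-2}\,0.6^h\leq96^D\cdot3\cdot0.4^h.\]
Hence $c\geq h\log1.5-o(n)$, which is false for $\gamma\leq10^{-5}$.
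\end{Proof}

\section{An Amplification Method for AM-problems}

In this section we construct one round of the encoding. The view of dual polynomials as pairs of indistinguishable distributions follows Bogdanov et al.~\cite{BIVW}.

\subsection{Lists and Corruptions}

For a damaged symbol Merlin may be able to prove several values, or none. Hence we decode lists.

\begin{Def}
A {\em list string} over $\Sigma$ is a sequence $\Lambda=(\Lambda_1,\ldots,\Lambda_N)$ of subsets of $\Sigma$. Ordinary strings are list strings of singletons. A {\em decoder of width} $w$ is a map $\Dec$ from list strings to list strings that is monotone under inclusion, and such that every relation $v\in\Dec(\Lambda)_i$ stays true when we keep only some $w$ or fewer elements of the lists of $\Lambda$ in total.
\end{Def}

Widths multiply when decoders are composed.

\begin{Def}
$\Lambda$ is a {\em $T$-corruption} of $z\in\Sigma^N$ if there are $I\subseteq[N]$ and possibly empty sets $U_i,V_i\subseteq\Sigma$ such that $\Lambda_i=\{z_i\}$ for $i\notin I$, $\Lambda_i=U_i+V_i$ for $i\in I$, and
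\[\sum_{i\in I}(1+|U_i|+|V_i|)\leq T.\]
We call $I$ together with these sets the {\em pattern} of the corruption, and the sum its {\em cost}.
\end{Def}

A $T$-corruption may contain far more than $T$ false values. But there are few patterns, and this will allow a union bound. Note that if $z,z'$ differ in at most $D$ symbols, then a $T$-corruption of $z'$ is a $(T+3D)$-corruption of $z$.

\begin{Lem}\label{lem:step}
Let $N,D,T,Q$ be powers of two, where $Q$ exceeds a large absolute constant, $N\geq DQ^{60}$, and $N/\sqrt Q\leq T\leq N$. Let $2\leq|\Sigma|\leq Q^8$, $|\Sigma'|=Q^4$, and $N'=2^{12}N$.

There is a family of decoders $\Dec$ of width $256$, from list strings of length $N'$ over $\Sigma'$ to list strings of length $N$ over $\Sigma$. It is indexed by seeds of $O(N\log N)$ bits and is computable in polynomial time. For some seed there is a randomized map $\Enc:\Sigma^N\to(\Sigma')^{N'}$ with the following properties.
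\begin{enumerate}
\item If $\mu^0,\mu^1$ agree below degree $D$, then $\Enc(\mu^0),\Enc(\mu^1)$ agree below degree $DQ$.
\item For every $z$, with probability at least $1-2^{-N/Q^{20}}$, $\Dec$ maps every $T$-corruption of $\Enc(z)$ to a $2^{10}T$-corruption of $z$.
\end{enumerate}
\end{Lem}

We first hide each symbol in a sparse set, and then store all these sets together in hash tables.

\subsection{Hiding One Symbol}

Let $A=Q^2$ and $m=Q^{19}$. A {\em slot} is a triple $(e,u,j)\in\{1,2\}\times\Sigma\times[m]$. We call $e$ its {\em side} and $u$ its {\em share}. The interpolation at squares below comes from the dual polynomial for OR \cite{Spa}.

\begin{Lem}\label{lem:hide}
For every $v\in\Sigma$ there is a random set of {\em active} slots with these properties.
\begin{enumerate}
\item All active slots on one side have the same share.
\item With probability at least $1-3Q^{-20}$ each side has exactly one active slot, and the two shares add up to $v$. Otherwise both sides have more than one, and we call the set {\em heavy}.
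\item The distribution of the active slots on a single side does not depend on $v$.
\item For any $A$ or fewer slots, the distribution of the active ones among them does not depend on $v$.
\end{enumerate}
\end{Lem}

\begin{Proof}
Let $t_s=1+Q^{14}s^2\leq m$ for $s=1,\ldots,A$. By Lagrange interpolation every polynomial $P$ of degree less than $A$ satisfies $P(1)=\sum_sc_sP(t_s)$, where
\[c_s=\prod_{j\neq s}\frac{j^2}{j^2-s^2}=\frac{2(-1)^{s-1}(A!)^2}{(A-s)!\,(A+s)!},\qquad |c_s|\leq2.\]
Set $\theta(1)=1$, $\theta(t_s)=-c_s/t_s^2$, and $\omega(t)=\max\{-\theta(t),0\}$. Then $\sum_t\theta(t)t^2P(t)=0$ for all such $P$.

Draw $w\in\Sigma$ and $t\in\{1,t_1,\ldots,t_A\}$ with probability proportional to $\omega(t)+[w=v]\,\theta(t)\geq0$. The total weight $Z$ is at least 1. Neither $Z$ nor the distribution of $t$ depends on $v$. Choose $u_1,u_2$ uniformly with $u_1+u_2=w$. On each side $e$, independently, activate a uniformly random set of $t$ slots with share $u_e$.

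Properties 1 and 3 are immediate. If $t=1$ then $w=v$, and $\Pr[t>1]\leq|\Sigma|\sum_s2/t_s^2\leq3Q^{-20}$. This is property 2.

For property 4 it suffices, by inclusion-exclusion, to consider the probability that $a$ given slots on side 1 and $b$ given slots on side 2 are all active, where $a+b\leq A$. By property 3 we may assume $a,b\geq1$. The probability is 0 unless the slots on side $e$ have a common share $u_e$. In that case it is
\[\frac1{Z|\Sigma|}\sum_t\big(\omega(t)+[u_1+u_2=v]\,\theta(t)\big)\frac{(t)_a(t)_b}{(m)_a(m)_b},\]
where $(t)_a$ is the falling factorial. Since $(t)_a(t)_b$ is $t^2$ times a polynomial of degree less than $A$, the part that involves $v$ vanishes.
\end{Proof}

\subsection{Hashing}

The active slots are stored in a variant of a Bloom filter \cite{Blo}.

\begin{Proof}[Proof of Lemma \ref{lem:step}.]
Give each $i\in[N]$ its own copy of the slots. Each $i$ then has at most $2Q^{27}$ slots. Let $k=128$ and $B=16N/Q$. For each side we have $k$ tables, each table has $B$ buckets, and each bucket has $Q$ cells. These $2kBQ=N'$ cells are the positions of the encoding.

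Every slot receives, for each of the $k$ tables of its side, a bucket and a {\em tag} in $\Sigma'$. For a random seed these data are uniform in $([B]\times\Sigma')^k$, and $3N$-wise independent across the slots. A random polynomial of degree less than $3N$ over a binary field of size $N^{O(1)}$ achieves this.

\medskip\noindent{\em The decoder.} A slot is {\em supported} by a list string if in each of its $k$ tables its tag belongs to the list of some cell of its bucket. Let $U_i$ and $V_i$ be the sets of shares of the supported slots of $i$ on sides 1 and 2. The decoder outputs the lists $U_i+V_i$. It has width $2k=256$.

\medskip\noindent{\em The encoder.} For each $i$ independently, activate slots by Lemma \ref{lem:hide} with $v=z_i$. Fill each bucket with the tags of the active slots assigned to it, in a fixed order, and pad with zeros. If there are more than $Q$ such slots, keep the first $Q$ and call the bucket {\em overfull}.

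\medskip
We need three properties of the seed.

\medskip\noindent{\em (a) For every set $S$ of $DQ$ buckets, fewer than $D$ indices $i$ have $A$ or more slots with a bucket in $S$.}

A slot has a bucket in $S$ with probability at most $\sigma=DQ/B=DQ^2/(16N)\leq Q^{-58}$. Take a union bound over $S$, over $D$ indices, and over $A$ slots for each. This involves $AD\leq N$ slots at a time, and shows that (a) fails with probability at most
\[\Big(\frac{6k}\sigma\Big)^{DQ}\Big(\frac{3N}D\Big)^D(2Q^{27}\sigma)^{AD}\leq\sigma^{-2DQ-2D+Q^2D/2}<\frac1{10}.\]

\noindent{\em (b) For every pattern of cost at most $T$ on the cells, fewer than $T$ slots are hit in $k/2$ or more tables.} Here a slot is {\em hit} in a table if its tag belongs to the list that the pattern prescribes for some corrupted cell of its bucket.

Fix a pattern. For $U,V\subseteq\Sigma'$ we have $|U+V|\leq\min\{Q^4,|U||V|\}\leq Q^2(|U|+|V|)$. So the pattern covers at most $Q^2T$ of the $BQ^4$ bucket-tag pairs of a table, a fraction of at most $1/Q$. A slot is therefore hit in $k/2$ tables with probability at most $2^kQ^{-k/2}$. The probability that this happens to $T$ slots is at most
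\begin{equation}\label{eq:hit}
\binom{2NQ^{27}}T\left(2^kQ^{-k/2}\right)^T\leq Q^{-35T}.
\end{equation}
A pattern is described by a subset of size at most $T$ of a set of size $N'(1+2Q^4)$. Since $N/T\leq\sqrt Q$, there are at most $Q^{5T}$ patterns. Hence (b) fails with probability less than $1/10$.

\medskip
Say that the encoding {\em fails on side} $e$ if one of the following occurs.
\begin{enumerate}
\item[(i)] At least $T/m$ indices have a heavy set.
\item[(ii)] In some table of side $e$, at least $T$ active slots are assigned to overfull buckets.
\item[(iii)] At least $T$ inactive slots of side $e$ find their tag in their bucket in $k/2$ or more tables.
\end{enumerate}

\noindent{\em (c) For every $z$, the encoding fails on some side with probability at most $8\cdot2^{-T/m}$.}

Failure on side $e$ is determined by the seed and the active slots of that side. By Lemma \ref{lem:hide}, its probability for a fixed seed does not depend on $z$. We bound this probability on average over the seed.

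Event (i) has probability at most $2^{-T/m}$, because $T/m\geq18NQ^{-20}$. Fix active slots for which (i) does not occur. Then side $e$ has at most $N+T\leq2N$ of them, and their hash values are independent.

If (ii) occurs, then some $T/Q$ buckets of one table receive at least $T$ active slots. For fixed buckets the expected number is at most $2N(T/Q)/B=T/8$. So (ii) has probability at most $k2^B2^{-T}\leq k2^{-T/2}$.

For (iii), fix also the hash values of the active slots of side $e$. This fixes the tables of that side, and the other hash values remain $N$-wise independent. A table contains at most a fraction $Q^{-3}$ of its bucket-tag pairs. So (\ref{eq:hit}) bounds the probability of (iii).

Thus the failure probabilities of the two sides sum to at most $4\cdot2^{-T/m}$ on average, and at least half of the seeds satisfy (c).

\medskip
Fix a seed with (a), (b), and (c). Any set of fewer than $DQ$ cells lies within a set $S$ of $DQ$ buckets. The contents of these cells depend only on which slots with a bucket in $S$ are active. The indices are encoded independently. So by (a) and property 4 of Lemma \ref{lem:hide}, the distribution of the contents depends only on a fixed set of fewer than $D$ symbols of $z$. This proves the first claim.

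For the second claim note that $8\cdot2^{-T/m}\leq2^{-N/Q^{20}}$. Suppose the encoding fails on neither side, and take any $T$-corruption of it. A supported inactive slot is supported through corrupted cells in at least $k/2$ tables, or through intact cells in at least $k/2$ tables. By (b) and (iii) there are at most $3T$ such slots.

Let $I$ consist of the indices that are heavy (at most $T$), have an active slot in an overfull bucket (at most $2kT$), have an active slot stored in a corrupted cell (at most $T$), or have a supported inactive slot (at most $3T$). For $i\notin I$ exactly the two active slots are supported, so the decoder outputs $\{z_i\}$. For $i\in I$, $|U_i|+|V_i|$ is at most 2 plus the number of supported inactive slots of $i$. The total cost is at most $3(2k+5)T+3T\leq2^{10}T$.
\end{Proof}

\subsection{Removing the Error}

The failure probability of one round is too large for later rounds, so we remove it at once. Interpolation on Hamming balls is used for similar purposes in \cite{RS,SW}.

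\begin{Lem}\label{lem:exact}
Let $1\leq D\leq N$, $L=(3N|\Sigma|)^D$, and $G^0,G^1\subseteq\Sigma^N$. Let $\nu^0,\nu^1$ agree below degree $D$. Suppose that for $z\sim\nu^b$, the Hamming ball of radius $D$ around $z$ lies in $G^b$ except with probability at most $1/(6L^2)$. Then the following hold.
\begin{enumerate}
\item If $\eta\geq0$ and $p$ has degree below $D$, with $p\geq-\eta$ on $G^1$ and $p\leq\eta$ on $G^0$, then $\|p\|_\infty\leq6L^2\eta$.
\item There are distributions supported on $G^0$ and on $G^1$ that agree below degree $D$.
\end{enumerate}
\end{Lem}

\begin{Proof}
For strings $y,z$ let $y_S$ equal $y$ on $S$ and $z$ elsewhere. The value $p(y_S)$ is a polynomial of degree less than $D$ in the indicator vector of $S$. Hence
\[p(y)=\sum_{|S|<D}\ \sum_{S'\subseteq S}(-1)^{|S\setminus S'|}p(y_{S'}).\]
There are at most $L$ terms. So every ball of radius $D$ contains a point with $|p|\geq\|p\|_\infty/L$. A ball has at most $L$ points.

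Let $P(z)$ be the average of $p$ over the ball around $z$. As an average of translates of $p$, it has degree below $D$. If the ball lies in $G^1$, then $p\geq|p|-2\eta$ on it, and so $P(z)\geq\|p\|_\infty/L^2-2\eta$. If the ball lies in $G^0$, then $P(z)\leq\eta$. The expectations of $P$ under $\nu^0$ and $\nu^1$ are equal. With $\delta=1/(6L^2)$ this gives
\[(1-\delta)\|p\|_\infty/L^2-2\eta-\delta\|p\|_\infty\leq\eta+\delta\|p\|_\infty,\]
and the first claim follows.

Map each string to the vector of its characters of weight less than $D$. If the second claim fails, the images of $G^0$ and $G^1$ have disjoint convex hulls. A separating hyperplane gives a $p$ of degree below $D$ that is positive on $G^1$ and negative on $G^0$. This contradicts the first claim with $\eta=0$.
\end{Proof}

\section{AM- vs. UPP-communication}

In this section we prove the main result.

\begin{Thm}\label{thm:upp}
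\begin{enumerate}
\item There is an explicit partial function $f$ on $n$-bit inputs with $AM(f),AM(\neg f)\leq\polylog n$ and $PP(f)\geq UPP(f)\geq(1/2-o(1))n$.
\item For every $\epsilon\in(0,1)$ there is an explicit partial function $f$ on $n$-bit inputs with $AM(f),AM(\neg f)=O(\log n)$ and $PP(f)\geq UPP(f)=\Omega(n^{1-\epsilon})$.
\end{enumerate}
\end{Thm}

\subsection{The Problem}

Let $N_0$ be a large power of two, and let $(\log N_0)^{200000}\leq R<N_0$. We make no attempt to optimize constants. Set
\[\Sigma_0=\F_2,\qquad D_0=1,\qquad N_j=2^{12j}N_0,\qquad T_j=2^{-11j-2}N_0.\]
As long as $R_j=N_j/D_j$ exceeds $R$, let $Q_j$ be the largest power of two with $Q_j^{60}\leq R_j$, and set $D_{j+1}=D_jQ_j$ and $|\Sigma_{j+1}|=Q_j^4$. Then $R_{j+1}\leq2^{13}R_j^{59/60}\leq R_j^{0.99}$. So the process stops at an index $J$ with
\begin{equation}\label{eq:rounds}
1\leq J\leq1+70\log\frac{\log N_0}{\log R}.
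\end{equation}

For $j<J$, Lemma \ref{lem:step} applies to $N_j,D_j,Q_j,\Sigma_j$ with $T=2T_{j+1}=2^{-10}T_j$. Indeed, $Q_j\geq(\log N_0)^{3333}/2$, and therefore
\[N_j/T=2^{23j+12}\leq2^{12}(\log N_0)^{1610}\leq\sqrt{Q_j}.\]
For $j\geq1$ we also have $R_j\geq Q_{j-1}^{59}$, so $Q_j\geq\sqrt{Q_{j-1}}$ and $|\Sigma_j|\leq Q_j^8$.

Let $\Dec_j$ be the decoder of round $j$, and $\Phi_j=\Dec_0\circ\cdots\circ\Dec_{j-1}$. Write $N,D,\Sigma,\Phi$ for the objects with index $J$, and put $s=\log|\Sigma|\leq\log N_0$ and $L=(3N|\Sigma|)^D$. Then $N/R\leq D\leq N$. The decoder $\Phi$ has width $256^J$, and its seeds have total length $O(N\log N)$.

To distribute a string in $\Sigma^N$ among the players we use a {\em wiring}. This is a $\Delta$-regular bipartite multigraph between the $N$ symbols and $N$ {\em registers} of $\ell\geq\Delta s$ bits each. Every edge is assigned its own block of $s$ bit positions in its register, disjoint from the other blocks.

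\begin{Def}
In the problem $\Vote$, Alice holds the seeds of $\Phi$, a mask $u\in\Sigma^N$, and $x_1,\ldots,x_N\in\F_{2^\ell}$. Bob holds $y_1,\ldots,y_N\in\F_{2^\ell}$. Register $w$ contains the product $x_wy_w$, written in a fixed basis. Let $\pi\in\Sigma^N$ be the string in which $\pi_i$ is the sum of $u_i$ and the blocks of all edges at $i$.

The value of $\Vote$ is $b$ if $\Phi(\pi)_i=\{b\}$ for at least $3/4$ of the indices $i\in[N_0]$. It is undefined if there is no such $b$.
\end{Def}

The seeds are part of the input, so the problem is explicit whenever the wiring is.

\begin{Lem}\label{lem:upper}
$AM(\Vote),AM(\neg\Vote)=O(256^J(\log N+\Delta\ell))$.
\end{Lem}

\begin{Proof}
The public coins choose $i\in[N_0]$. To prove the value $b$, Merlin names at most $256^J$ positions of $\pi$. Alice forwards them, and Bob returns $y_w$ for all adjacent registers. Alice forms the list string $\Lambda$ that equals $\pi$ at these positions and is empty elsewhere. She accepts if $b\in\Phi(\Lambda)_i$. By the width and monotonicity of $\Phi$, an accepted proof exists exactly if $b\in\Phi(\pi)_i$.
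\end{Proof}

\subsection{The Lower Bound}

Fix the seeds given by Lemma \ref{lem:step}. This restricts $\Vote$ to a submatrix $X\times Y$. Let $G_j^b$ be the set of $z\in\Sigma_j^{N_j}$ such that $\Phi_j$ maps every $T_j$-corruption of $z$ to a $T_0$-corruption of $(b,\ldots,b)$. Since $T_0=N_0/4$, the value of $\Vote$ is $b$ whenever $\pi\in G^b_J$.

\begin{Lem}\label{lem:rigid}
If $\eta\geq0$ and $p$ has degree below $D$, with $p\geq-\eta$ on $G_J^1$ and $p\leq\eta$ on $G_J^0$, then $\|p\|_\infty\leq6L^2\eta$.
\end{Lem}

\begin{Proof}
We show by induction that there are distributions $\mu_j^0,\mu_j^1$ on $G_j^0,G_j^1$ that agree below degree $D_j$. For $j=0$ take the two constant strings.

In round $j$ let $\nu^b=\Enc(\mu_j^b)$. By Lemma \ref{lem:step}, $\nu^0$ and $\nu^1$ agree below degree $D_{j+1}$. Except with probability $\delta=2^{-N_j/Q_j^{20}}$, every $2T_{j+1}$-corruption of $z'\sim\nu^b$ is decoded to a $T_j$-corruption of a string in $G_j^b$. Since $3D_{j+1}\leq T_{j+1}$, the ball of radius $D_{j+1}$ around $z'$ then lies in $G_{j+1}^b$. From $D_{j+1}\leq N_j/Q_j^{59}$ and $Q_j\geq\log N_j$ we get
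\[1/\delta\geq6\,(3N_{j+1}|\Sigma_{j+1}|)^{2D_{j+1}}.\]
So Lemma \ref{lem:exact} applies. Its second part completes the induction. Its first part, in the last round, is the claim.
\end{Proof}

We pass to sign-rank through Forster's theorem, as Razborov and Sherstov \cite{RS} do. Lemma \ref{lem:rigid} takes the place of their smoothness condition. For a character $\chi$ of $\Sigma^N$, let $r(\chi)$ be the number of registers adjacent to a symbol on which $\chi$ depends.

\begin{Lem}\label{lem:lift}
Let $\eta=\sum_\chi2^{-\ell r(\chi)/2}$, summed over all characters of weight at least $D$. Then $\rk(\Vote)\geq1/(18L^2\eta)$.
\end{Lem}

\begin{Proof}
We have $\chi(\pi)=\chi(u)\prod_w\psi_w(x_wy_w)$ for additive characters $\psi_w$ of $\F_{2^\ell}$. The blocks are disjoint, so exactly $r(\chi)$ of the $\psi_w$ are nontrivial. For each of these, $\psi_w(x_wy_w)$ is a Hadamard matrix. Hence the $X\times Y$ matrix $\chi(\pi)$ has spectral norm $2^{-\ell r(\chi)/2}\sqrt{|X||Y|}$. By Cauchy--Schwarz, every matrix $W$ of inner products of unit vectors satisfies
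\[|\E[W\cdot\chi(\pi)]|\leq2^{-\ell r(\chi)/2}.\]
The mask makes $\pi$ uniform. So these expectations are the Fourier coefficients of $z\mapsto\E[W\mid\pi=z]$, and this function is pointwise within $\eta$ of its part of degree below $D$.

Take the matrix $M$ of Fact \ref{fact:forster} for our submatrix. Both $M$ and its entrywise square $M^2$ consist of inner products of unit vectors. Let $p_1$ and $p_2$ be the corresponding parts of degree below $D$. Since $|M|\leq1$, both $M$ and $M-M^2$ are nonnegative on 1-inputs and nonpositive on 0-inputs. Lemma \ref{lem:rigid} gives $\|p_1\|_\infty\leq6L^2\eta$ and $\|p_1-p_2\|_\infty\leq12L^2\eta$. Therefore
\[1/\rk(\Vote)\leq\E[M^2]=\E[p_2]\leq18L^2\eta.\]
\end{Proof}

For the linear bound we wire along an expander. The next fact follows from the expander mixing lemma, applied to the Cayley graph of a $\lambda$-biased set from \cite{AGHP}.

\begin{Fact}\label{fact:exp}
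For $N$ a power of two and $0<\lambda<1$ there is an explicit bipartite multigraph on $N+N$ vertices, regular of degree $O(\lambda^{-2}\log^2N)$, in which any two sets $S,S'$ on opposite sides with no edge between them satisfy $|S||S'|\leq\lambda^2N^2$.
\end{Fact}

\begin{Proof}[Proof of Theorem \ref{thm:upp}.]
For part 1 let $R=(\log N_0)^{200000}$. By (\ref{eq:rounds}) we have $J=O(\log\log N_0)$. Take the wiring of Fact \ref{fact:exp} with $\lambda^2=1/(R\log N)$. Then any $D$ symbols are adjacent to all but at most $N/\log N$ registers. The numbers $256^J$, $N/N_0$, and $\Delta$ are bounded by fixed powers of $\log N_0$.

Let $N_0$ be the largest power of two below $n/(\log n)^C$, for a large constant $C$. Then $N\log N=o(n)$, so the seeds and the mask take $o(n)$ bits, and $\log L=o(n)$. Choose $\ell$ as large as the input length $n$ permits, and pad the inputs. For large $C$ we have $\Delta s\leq\ell\leq2(\log n)^C$ and $\ell N=(1-o(1))n$. Lemma \ref{lem:upper} gives protocols of cost $\polylog n$. In Lemma \ref{lem:lift},
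\[\eta\leq2^{sN}\cdot2^{-(1-1/\log N)\ell N/2}=2^{-(1/2-o(1))n}.\]
So the sign-rank is at least $2^{(1/2-o(1))n}$, and Fact \ref{fact:forster} finishes part 1.

For part 2 let $R=N_0^{\epsilon/2}$. Now $J$ is bounded by a constant and $N=O(N_0)$. Use a perfect matching as the wiring, with $\ell=8\lceil\log(3N|\Sigma|)\rceil$. The inputs have $O(N_0\log N_0)$ bits, so we can take $N_0=\Theta(n/\log n)$. Lemma \ref{lem:upper} gives protocols of cost $O(\log n)$. Here $r(\chi)$ is the weight of $\chi$, and
\[\eta\leq\sum_{w\geq D}(N|\Sigma|)^w(3N|\Sigma|)^{-4w}\leq2L^{-3}.\]
The sign-rank is thus at least $L/36\geq2^D/36$, where $D\geq N_0^{1-\epsilon/2}=\Omega(n^{1-\epsilon})$.
\end{Proof}

\subsection{Both Bounds for One Function}

Let the first bit of Alice's input choose between a hard sample of $\GapInt$ and $\Vote$. This gives the following strengthening of the separation in \cite{Kla}.

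\begin{Cor}
\begin{enumerate}
\item There is a partial function $f$ with $AM(f),AM(\neg f)\leq\polylog n$ for which $PP(f)$, $UPP(f)$, and $QMA(f)$ are all $\Theta(n)$.
\item For every $\epsilon>0$ there is a partial function $f$ with $AM(f),AM(\neg f)=O(\log n)$, $PP(f)\geq UPP(f)=\Omega(n^{1-\epsilon})$, and $QMA(f)=\Theta(n)$.
\end{enumerate}
\end{Cor}

\end{document}
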